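\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\tO{\widetilde{O}}
\newcommand\hQ{\hat{Q}}

\begin{document}

\title[Bellman's equations in almost linear time]
{Solving difference approximations for uniformly nondegenerate
elliptic Bellman's equations in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that monotone finite-difference approximations with mesh
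size $h$ of uniformly elliptic Bellman's equations in bounded
Lipschitz domains of $\bR^{d}$ can be solved with guaranteed accuracy
$\varepsilon$ by a randomized algorithm whose expected number of
operations is $h^{-d-o(1)}\ln(1/\varepsilon)$. This is almost
proportional to the number of grid points. The dimension, the
constant of ellipticity, and the set of controls are arbitrary, and
the coefficients need not be continuous.
\end{abstract}

\maketitle

Monotone finite-difference schemes are the classical means of
computing solutions of second-order Bellman's equations. Their
convergence was established probabilistically by Kushner (see
\cite{KD}) and analytically by Barles and Souganidis \cite{BS} and by
Kuo and Trudinger \cite{KT92}. Error estimates began with Krylov
\cite{Kr97}; see also Barles and Jakobsen \cite{BJ07}. For uniformly
nondegenerate equations with $C^{1,1}$ data in smooth domains the
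rate $h^{2/3}$ was obtained by Krylov in \cite{Kr12}, which is our
starting point.

An error estimate says how small $h$ has to be. To know what an
approximate solution costs, one must also solve the difference
equation, a nonlinear system with about $h^{-d}$ unknowns. In
\cite{KT92} and \cite{Kr12} this is done by Jacobi iteration, also
known as value iteration. Its contraction factor differs from one by
a quantity of order $h^{2}$, so that accuracy $\varepsilon$ costs
about $h^{-d-2}\ln(1/\varepsilon)$ operations.

Much work has gone into removing the factor $h^{-2}$. Howard's policy
iteration converges superlinearly on a fixed mesh (see Bokanowski,
Maroso, and Zidani \cite{BMZ}), but the general bounds on the number
of its steps, such as that of Ye \cite{Ye}, deteriorate as
$h\downarrow0$. Multigrid methods for Bellman's equations go back to
Hoppe \cite{Ho} and Akian \cite{Ak}. They are effective in practice,
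but the analyses of them known to us are local or require additional
regularity. Under the Cordes condition one can use Hilbert-space
methods (Smears and S\"uli \cite{SS}), and uniform preconditioners
for the linearized systems are available (Gao and Wu \cite{GW}). For
$d\geq3$ that condition restricts the anisotropy of the coefficients.

If there are finitely many controls, the difference equation is a
linear program. The algorithm of Dong, Goranci, Li, Sachdeva, and Ye
\cite{DGL} for programs with small separators then requires, up to
logarithms, $h^{2-5d/2}$ operations. Thus the best published bounds
we know in our generality are $h^{-3}$ for $d=2$ and finitely many
controls, and $h^{-d-2}$ for $d\geq3$. For {\em linear\/} equations,
on the other hand, almost linear time is achieved by the algorithm of
Cohen et al.~\cite{CKP}.

Here we show that, up to a factor $h^{-o(1)}$, a uniformly elliptic
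Bellman's equation is no more expensive to solve than it is to write
down its solution. The diffusion matrix is controlled, there may be
infinitely many controls, and the coefficients may change arbitrarily
from one grid point to the next. As a consequence we find the exact
exponent in the complexity of the {\em differential\/} equation with
H\"older data of small exponent.

The algorithm is recursive. The domain is cut into $m^{d}$ cells, and
the equation is solved near individual cells, as in the Schwarz
method studied by Lions \cite{Li}. That method needs about $m^{2}$
such solutions per cell. We need only a power of $\ln(1/h)$ per cell
on average. The closest earlier result of this kind is the theorem of
Dong, Jiang, Lee, Padmanabhan, and Ye \cite{DJL}, according to which
a sum of convex functions, each depending on few variables, can be
minimized with few evaluations per summand. It does not apply here,
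because a local solution depends on too many boundary values. We get
by with few variables by attaching them to a policy, which is
replaced as better policies are found, and we control the total
number of replacements by one potential function.

Several ingredients are borrowed. The compression in Lemma
\ref{lem:sketch} follows Bebendorf and Hackbusch \cite{BH}. The
reduction to a coarse system in Lemma \ref{lem:linear} is in the
spirit of Lyons and Sullivan \cite{LS} and of M{\aa}lqvist and
Peterseim \cite{MP}. The exchange of rows in a determinant is that
used for barycentric spanners by Awerbuch and Kleinberg \cite{AK}.
The random choice in Section \ref{sec:main} is a minimax argument of
the kind used in calibrated forecasting (see Foster and Hart
\cite{FH}), carried out by the gradient method of Zinkevich
\cite{Zi}. The only substantial facts quoted without proof in the
proof of the main theorem are the Harnack inequalities of Kuo and
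Trudinger \cite{KT90}.

\section{Main results}\label{sec:results}

Fix a finite set $\Lambda=-\Lambda\subset\bZ^{d}$ containing the
basis vectors $e_{1},\dots,e_{d}$, a number
$\sigma\geq\max_{l\in\Lambda}|l|$, and constants $\delta\in(0,1/2]$,
$K\geq1$. Let $A$ be a set, and let $a^{\alpha}_{l}$,
$b^{\alpha}_{l}$, $c^{\alpha}$, $f^{\alpha}$ ($\alpha\in A$,
$l\in\Lambda$) and $\varphi$ be real functions on $\bR^{d}$. In a
domain $G\subset\bR^{d}$ we consider the problem
\begin{equation}\label{eq:pde}
\sup_{\alpha\in A}\Big[\sum_{l\in\Lambda}
(a^{\alpha}_{l}D^{2}_{l}v+b^{\alpha}_{l}D_{l}v)
-c^{\alpha}v+f^{\alpha}\Big]=0\ \text{ in }G,
\qquad v=\varphi\ \text{ on }\partial G,
\end{equation}
where $D_{l}$ is the derivative along $l$. Put
$$
\delta_{h,l}v(x)=\frac{v(x+hl)-v(x)}{h},\qquad
\Delta_{h,l}v(x)=\frac{v(x+hl)-2v(x)+v(x-hl)}{h^{2}},
$$
and $G_{h}=\{x\in h\bZ^{d}:\operatorname{dist}(x,G^{c})>\sigma h\}$.
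As in \cite{Kr12}, the difference problem is
\begin{equation}\label{eq:scheme}
\sup_{\alpha\in A}\Big[\sum_{l\in\Lambda}
(a^{\alpha}_{l}\Delta_{h,l}v+b^{\alpha}_{l}\delta_{h,l}v)
-c^{\alpha}v+f^{\alpha}\Big]=0\ \text{ in }G_{h},
\end{equation}
with $v=\varphi$ on $h\bZ^{d}\setminus G_{h}$.

\begin{assumption}\label{as:coef}
For all $\alpha$, $l$, and $i$, on $\bR^{d}$,
$$
0\leq a^{\alpha}_{l}=a^{\alpha}_{-l}\leq K,\quad
a^{\alpha}_{e_{i}}\geq\delta,\quad
b^{\alpha}_{l}\geq-Ka^{\alpha}_{l},\quad
0\leq c^{\alpha}\leq K,\quad
|b^{\alpha}_{l}|,|f^{\alpha}|,|\varphi|\leq K.
$$
\end{assumption}

\begin{assumption}\label{as:domain}
The domain $G$ lies in a given cube with edge $K$. For any
$x\notin G$ and $r>0$, the ball of radius $r$ about $x$ contains a
ball of radius $\delta r$ disjoint from $G$.
\end{assumption}

\begin{assumption}\label{as:oracle}
For any $x$ and any numbers put in place of $\Delta_{h,l}v(x)$,
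$\delta_{h,l}v(x)$, $v(x)$, the supremum in \eqref{eq:scheme} is
attained. We have a routine that returns a maximizing $\alpha$ and
the values $a^{\alpha}_{l}(x)$, $b^{\alpha}_{l}(x)$,
$c^{\alpha}(x)$, $f^{\alpha}(x)$.
\end{assumption}

Every bounded Lipschitz domain satisfies Assumption \ref{as:domain}
with suitable constants. Every uniformly elliptic Bellman's equation
with bounded data and $c^{\alpha}\geq0$ can be written as
\eqref{eq:pde} so that Assumption \ref{as:coef} holds (see
\cite[Section 1]{Kr12}).

By an {\em operation\/} we mean a call of the above routine, an
evaluation of $\varphi$ or of the indicator of $G_{h}$, an arithmetic
operation or comparison with real numbers, taking a logarithm, an
access to memory, or drawing a random bit. For small $h$ problem
\eqref{eq:scheme} has a unique solution $v_{h}$. For a {\em policy\/}
$\pi:G_{h}\to A$, let $v^{\pi}_{h}$ be the solution of the linear
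problem in which the supremum at each $x$ is replaced by the value at
$\alpha=\pi(x)$. Set
$$
\chi(t)=(\ln t\,\ln\ln t)^{1/2},\qquad t\geq3.
$$

\begin{theorem}\label{thm:main}
There are a randomized algorithm and constants $N,h_{0}>0$, depending
only on $d,\Lambda,\sigma,\delta,K$, with the following property. If
Assumptions \ref{as:coef}--\ref{as:oracle} hold, $h\in(0,h_{0}]$, and
$\varepsilon\in(0,1/2]$, then the algorithm stops with probability
one and returns a function $\bar v$ and a policy $\pi$ such that
$$
|\bar v-v_{h}|\leq\varepsilon,\qquad
0\leq v_{h}-v^{\pi}_{h}\leq\varepsilon\qquad\text{on }G_{h}.
$$
The expected number of operations is at most
\begin{equation}\label{eq:cost}
h^{-d}\,e^{N\chi(1/h)}\ln(1/\varepsilon)
=h^{-d-o(1)}\ln(1/\varepsilon).
\end{equation}
\end{theorem}

Only the running time is subject to chance: the answer always has the
stated accuracy. The exponent $d$ cannot be lowered, since $\bar v$
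consists of about $h^{-d}$ numbers.

\begin{theorem}\label{thm:pde}
There is $\beta_{0}=\beta_{0}(d,\Lambda,\delta,K)\in(0,1)$ for which
the following holds. Fix $\beta\in(0,\beta_{0})$ and a domain $G$ of
class $C^{3}$ satisfying Assumption \ref{as:domain}. Consider all
data satisfying Assumptions \ref{as:coef} and \ref{as:oracle} such
that the $C^{\beta}(\bR^{d})$-norms of
$a^{\alpha}_{l},b^{\alpha}_{l},c^{\alpha},f^{\alpha}$ and the
$C^{2+\beta}(\bR^{d})$-norm of $\varphi$ are at most $K$. Then, as
$\varepsilon\downarrow0$:

(i) a piecewise constant function within $\varepsilon$ of the
solution of \eqref{eq:pde}, uniformly in $G$, can be computed with an
expected number $\varepsilon^{-d/\beta-o(1)}$ of operations;

(ii) any algorithm that achieves this accuracy with probability one
for all such data performs, for some of them, at least
$\varepsilon^{-d/\beta}/N$ operations, where $N$ is independent of
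$\varepsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} can be combined with any error estimate. If
$|v_{h}-v|\leq Nh^{q}$, then accuracy $\varepsilon$ for
\eqref{eq:pde} costs $\varepsilon^{-d/q-o(1)}$ operations, whereas
Jacobi iteration gives the exponent $(d+2)/q$. When the assumptions
of \cite{Kr12} also hold, one can take $q=2/3$.
\end{remark}

\begin{example}
The regularized Monge--Amp\`ere equation of \cite[Section 1]{Kr12} is
a Bellman's equation whose controls are all nonnegative symmetric
matrices of trace one. Theorem \ref{thm:main} applies to it, and to
Pucci's equations, with any bounded right-hand side. The set of
controls is not discretized, and \eqref{eq:cost} includes the number
of pointwise maximizations.
\end{example}

\begin{remark}
The constant $N$ in \eqref{eq:cost} is large, and we do not claim
that the algorithm is practical. Convexity is used in an essential
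way, and we have no such result for Isaacs equations.
\end{remark}

Section \ref{sec:harnack} collects consequences of the Harnack
inequalities, and Section \ref{sec:linear} treats linear equations.
In Section \ref{sec:states} we describe what the algorithm stores and
how this may be changed. Section \ref{sec:stable} shows that, when no
change is useful at a trial point, we either have the solution or can
rule the point out. Theorems \ref{thm:main} and \ref{thm:pde} are
proved in Sections \ref{sec:main} and \ref{sec:pde}.

In Sections \ref{sec:harnack}--\ref{sec:main} the letter $N$ stands
for constants $\geq1$, not always the same, that depend only on
$d,\Lambda,\sigma,\delta,K$. By $\|\cdot\|$ we denote the maximum
norm and the corresponding operator norm, and by $|\cdot|$ the
Euclidean norm or the number of points in a set.

\section{Two results from \protect\cite{KT90} and their consequences}
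\label{sec:harnack}

We now take the mesh size to be one. For $x\in\bR^{d}$ put
$C_{r}(x)=\{y\in\bZ^{d}:\|y-x\|\leq r\}$. Cubes written without a
center are concentric. For $r\geq1$ let $\bL_{r}$ be the set of
operators
$$
Lz(x)=\sum_{l\in\Lambda}p_{l}(x)\big(z(x+l)-z(x)\big)-c(x)z(x)
$$
on $\bZ^{d}$ such that
$$
0\leq p_{l}\leq K,\quad p_{\pm e_{i}}\geq\delta,\quad
|p_{l}-p_{-l}|\leq K/r,\quad 0\leq c\leq K/r^{2}.
$$
This set is convex and decreases as $r$ grows. Coefficients given
only on a part of $\bZ^{d}$ are extended by $p_{l}=\delta$, $c=0$.

For $L\in\bL_{r}$ and $\mu>0$ we have
$Le^{\mu x_{1}/r}\geq r^{-2}(\delta\mu^{2}-N\mu-K)e^{\mu x_{1}/r}$.
Hence, for any cube $C_{2r}$, a translate $\Phi$ of
$r^{2}(1+e^{\mu(4+\sigma)}-e^{\mu(2+x_{1}/r)})$ with a large constant
$\mu$ satisfies
\begin{equation}\label{eq:Phi}
r^{2}\leq\Phi\leq Nr^{2}\ \text{ in }C_{2r+\sigma},\qquad
L\Phi\leq-1\ \text{ in }C_{2r}\quad\text{for all }L\in\bL_{r}.
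\end{equation}
This gives the maximum principle: for $D\subset C_{2r}$ and
$s,t\geq0$,
\begin{equation}\label{eq:max}
Lz\geq-t\text{ in }D,\quad z\leq s\text{ on }(D+\Lambda)\setminus D
\quad\Longrightarrow\quad z\leq s+Nr^{2}t\text{ in }D.
\end{equation}
Indeed, $(z-s-t\Phi)/\Phi$ cannot have a positive maximum in $D$.
Comparison with $(r^{2}-|\cdot-x|^{2})/N$ shows that, for
$x\in\bZ^{d}$ and $L\in\bL_{r}$,
\begin{equation}\label{eq:lower}
z\geq0\text{ in }C_{r+\sigma}(x),\quad Lz\leq-1\text{ in }C_{r}(x)
\quad\Longrightarrow\quad z(x)\geq r^{2}/N.
\end{equation}

For an integer $n\geq3$ let $\bD_{n}$ be the family of sets
$\Omega\subset\bZ^{d}$ that lie in a cube with $n$ points on each
edge and satisfy
$$
|C_{r}(x)\setminus\Omega|\geq\delta|C_{r}(x)|\qquad
\text{for all }x\in\bZ^{d}\setminus\Omega,\ r\geq0.
$$
The last property is preserved under intersection with a box. A
{\em problem of size $n$\/} is an equation
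$$
F[u]:=\max_{\alpha\in A}(L^{\alpha}u+f^{\alpha})=0
\quad\text{in }\Omega\in\bD_{n},\qquad L^{\alpha}\in\bL_{n},
$$
with prescribed bounded values of $u$ outside $\Omega$ and with a
routine as in Assumption \ref{as:oracle}. No particular bound on
$f^{\alpha}$ is imposed. For any $z,z'$,
\begin{equation}\label{eq:diff}
F[z]-F[z']=L(z-z')\quad\text{for some }L\in\bL_{n},
\end{equation}
because the left side lies between $L^{\pi'}(z-z')$ and
$L^{\pi}(z-z')$, where $\pi,\pi'$ are maximizing policies for $z,z'$.
By \eqref{eq:Phi} and \eqref{eq:diff}, Jacobi iteration
$z\mapsto z+(K|\Lambda|+K)^{-1}F[z]$ on any $D\subset\Omega$ is a
contraction with factor $1-1/(Nn^{2})$ in the norm $\max|z|/\Phi$.

Therefore, for $D\subset\Omega$ and a function $y$, there is a unique
$z=S_{D}y$ with $F[z]=0$ in $D$ and $z=y$ outside $D$. For a policy
$\pi$ on $D$ we define $S^{\pi}_{D}y$ in the same way by the equation
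$L^{\pi}z+f^{\pi}=0$. The map $S^{\pi}_{D}$ is affine, and its linear
part $P^{\pi}_{D}$ is substochastic. Moreover,
$$
S_{D}y=\max_{\pi}S^{\pi}_{D}y,\qquad S_{D}u=u.
$$
In particular, $S_{D}$ is convex, monotone, and nonexpansive. An
approximate solution yields a good policy: if
$\|z-S_{D}y\|\leq\varepsilon$ and $\pi$ is maximizing for $z$, then
$|L^{\pi}z+f^{\pi}|=|F[z]|\leq N\varepsilon$ in $D$, and by
\eqref{eq:max}
\begin{equation}\label{eq:policy}
0\leq S_{D}y-S^{\pi}_{D}y\leq Nn^{2}\varepsilon.
\end{equation}

Here are the weak Harnack and Harnack inequalities of \cite{KT90}
(see also \cite{KT96}). They are formulated there for balls, and one
passes to cubes by a chain of balls.

\begin{theorem}\label{thm:KT}
Let $\theta>1$. There are $r_{0},N\geq1$ and $\nu\in(0,1)$, depending
only on $\theta,d,\Lambda,\delta,K$, such that for $r\geq r_{0}$,
$L\in\bL_{r}$, and any $z$ that is nonnegative in $C_{\theta r}$:

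(i) if $Lz\leq0$ in $C_{\theta r}$, then
$\big(|C_{r}|^{-1}\sum_{C_{r}}z^{\nu}\big)^{1/\nu}
\leq N\min_{C_{r}}z$;

(ii) if $Lz=0$ in $C_{\theta r}$, then
$\max_{C_{r}}z\leq N\min_{C_{r}}z$.
\end{theorem}

We use only a few fixed values of $\theta$, and we increase $r_{0}$
and decrease $\nu$ when necessary.

\begin{lemma}\label{lem:holder}
Let $\Omega\in\bD_{n}$, $L\in\bL_{n}$, $r_{0}\leq r\leq n$. Suppose
that $Lz=0$ in $C_{\theta r}\cap\Omega$ and $z=0$ in
$C_{\theta r}\setminus\Omega$. Then $Lz_{+}\geq0$ in $C_{\theta r}$,
and

(i) if $C_{r/\theta}\not\subset\Omega$, then
$\max_{C_{r}}z_{+}\leq(1-1/N)\max_{C_{\theta r}}z_{+}$;

(ii) $|z(x)-z(y)|\leq N(|x-y|/r)^{\nu}\max_{C_{\theta r}}|z|$ for
$x,y\in C_{r}$.
\end{lemma}

\begin{proof}
Where $z>0$ we have $Lz_{+}\geq Lz=0$, and elsewhere $Lz_{+}\geq0$
trivially. Thus, with $s=\max_{C_{\theta r}}z_{+}$, the function
$s-z_{+}$ is a nonnegative supersolution. In case (i) it equals $s$
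on a fixed proportion of $C_{r}$, and Theorem \ref{thm:KT}(i)
applies.

For (ii) let $\max_{C_{\theta r}}|z|=1$, and let $\omega(t)$ be the
oscillation of $z$ on $C_{t}(x)$. Take $t\geq r_{0}$ with
$8t\leq r\min(\theta-1,1)$. If $C_{2t}(x)\not\subset\Omega$, part (i)
applied to $\pm z$ gives $\omega(t)\leq(1-1/N)\omega(8t)$. Otherwise
let $\bar z$ solve $(L+c)\bar z=0$ in $C_{2t}(x)$ and equal $z$
outside. By \eqref{eq:max}, $|z-\bar z|\leq N(t/r)^{2}$. One of the
two nonnegative solutions $\max_{C_{8t}(x)}z-\bar z$ and
$\bar z-\min_{C_{8t}(x)}z$ is at least $\omega(8t)/2$ on half of
$C_{t}(x)$, and we apply Theorem \ref{thm:KT}(i) to it. In both cases
$\omega(t)\leq(1-1/N)\omega(8t)+N(t/r)^{2}$, and iteration yields
(ii).
\end{proof}

For a problem of size $n$ put
$$
M=\lceil\ln n\rceil,\qquad m=\lceil e^{\chi(n)}\rceil,\qquad
R=\lceil n/m\rceil,\qquad\tau=m^{-7}.
$$
We write $\tO(t)$ for a quantity whose absolute value is at most
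$M^{N}t$. We suppose that $n\geq n_{0}$, where the constant $n_{0}$
is so large that the finitely many inequalities of the form
$N\leq M$, $M^{N}\leq m$, $m^{N}\leq n$ used below are true.

Cover $\Omega$ by at most $m^{d}$ cubes of a regular tiling with $R$
points on each edge. These are the {\em cells}. For a cell $Q$ let
$Q^{t}$ be the concentric cube $C_{(t+1/2)R}$, and put
$\hQ=Q^{6}\cap\Omega\in\bD_{13R}$. Call $Q$ {\em inner\/} if
$Q^{4}\subset\Omega$, and {\em outer\/} otherwise. Define $Sy$ to be
$S_{\hQ}y$ on each cell $Q$ and $y$ outside $\Omega$. Then $Su=u$.

\begin{lemma}\label{lem:S}
Let $y=y'$ outside $\Omega$ and $z=Sy-Sy'$. Then

(i) $|z(x)-z(x')|\leq N(|x-x'|/R)^{\nu}\|y-y'\|$ if $x,x'$ lie in one
cell;

(ii) $|z|\leq(1-1/N)\|y-y'\|$ on outer cells;

(iii) if $y=u$ outside $\Omega$, $\varepsilon\geq0$, and
$Sy-y\leq\varepsilon$, then $u-y\leq Nm^{2}\varepsilon$. The same
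holds with $y-Sy$ and $y-u$ in place of $Sy-y$ and $u-y$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:diff} and Lemma
\ref{lem:holder} with $r=27R/5$ and $\theta=6/5$. For (iii) take
$\Phi$ from \eqref{eq:Phi} with $r=n$, centered at the cube
containing $\Omega$. Suppose that $t=\max_{\Omega}(u-y)/\Phi$ is
positive and is attained at $x\in Q$. Put $\bar z=u-S_{\hQ}y$. Then
$t\Phi-\bar z_{+}\geq0$, and by Lemma \ref{lem:holder} we have
$L(t\Phi-\bar z_{+})\leq-t$ in $C_{R}(x)$ for some $L\in\bL_{n}$. By
\eqref{eq:lower},
$$
t\Phi(x)=u(x)-y(x)\leq\bar z(x)+\varepsilon
\leq t\Phi(x)-tR^{2}/N+\varepsilon.
$$
Hence $t\Phi\leq Nm^{2}\varepsilon$. The other assertion is
symmetric.
\end{proof}

For each inner cell split $Q^{1}$, always in the same way, into boxes
whose edges are between $R/M^{2}$ and $2R/M^{2}$. We call them
{\em patches}. Their number is $\tO(1)$.

\begin{lemma}\label{lem:nodes}
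Let $Q$ be inner, $L\in\bL_{n}$, and $t\geq0$. Suppose that $Lz=0$
and $z\leq m$ in $Q^{1}$, and that each patch contains a point where
$z\leq t$. Then $z\leq2t+\tau$ in $Q$.
\end{lemma}

\begin{proof}
Put $r=2R/M^{2}$ and $D_{j}=Q^{1-6j/M^{2}}$, and let $s_{j}$ be the
maximum of $z$ over $D_{j}$, $0\leq j\leq M^{2}/6$. Suppose that
$s_{j}\geq2t$ and take $x\in D_{j+1}$, so that
$C_{3r}(x)\subset D_{j}$. Let $L\phi=0$ in $C_{2r}(x)$ and $\phi=1$
outside. By \eqref{eq:max}, $1\geq\phi\geq1-N(r/n)^{2}\geq3/4$. The
function $s_{j}\phi-z$ is a nonnegative solution in $C_{2r}(x)$. It
is at least $s_{j}/4$ somewhere in $C_{r}(x)$, since this cube
contains a patch. By Theorem \ref{thm:KT}(ii),
$s_{j}-z(x)\geq s_{j}/N$. Thus in all cases
$s_{j+1}\leq\max(2t,(1-1/N)s_{j})$. It remains to note that
$(1-1/N)^{M^{2}/6-1}m\leq\tau$.
\end{proof}

For an inner cell $Q$ and a policy $\pi$ on $\hQ$, let $\cR^{\pi}q$
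be the solution of $z-R^{2}L^{\pi}z=q1_{Q^{1}}$ in $Q^{2}$ that
vanishes outside $Q^{2}$. Note that $L^{\pi}-R^{-2}\in\bL_{5R}$ if
$K$ is replaced by $K+25$.

\begin{lemma}\label{lem:res}
The operator $\cR^{\pi}$ is substochastic, and $\cR^{\pi}q\leq q$
whenever $q\geq0$ and $L^{\pi}q\leq0$ in $Q^{2}$. Furthermore, there
is $\kappa=M^{-N}$ such that, if $q\geq0$ in $Q^{1}$, then
$$
\cR^{\pi}q\geq\kappa\sum_{E}\min_{E}q\quad\text{in }Q^{1},
$$
where $E$ runs through the patches.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq:max}. For the last one
it suffices to take $q=1_{E}$. By \eqref{eq:lower},
$\cR^{\pi}1_{E}(x)\geq M^{-4}/N$ whenever
$C_{R/(4M^{2})}(x)\subset E$. Such points make up a proportion at
least $M^{-2d}/N$ of $Q^{1}$. Now apply Theorem \ref{thm:KT}(i) to
$L^{\pi}-R^{-2}$ in $Q^{1}\subset Q^{2}$.
\end{proof}

\section{On linear equations}\label{sec:linear}

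By {\em halving\/} we mean the following task. We are given a problem
of size $n$, a function $v$ equal to $u$ outside $\Omega$, and a
positive number $\varepsilon\geq\|v-u\|$. We have to find $v'$ equal
to $u$ outside $\Omega$ with $\|v'-u\|\leq\varepsilon/2$. Passing to
the unknown $(u-v)/\varepsilon$ changes only the $f^{\alpha}$, and
the new routine costs $N$ operations (in a recursion, successive
substitutions are merged into one). So we may normalize the task by
\begin{equation}\label{eq:norm}
v=0,\qquad\|u\|\leq1,\qquad u=0\text{ outside }\Omega.
\end{equation}
For $n<n_{0}$ halving is done by Jacobi iteration.

\begin{lemma}\label{lem:rec}
Let $T(n)$ be finite for $n<n_{0}$, and let
\begin{equation}\label{eq:rec}
T(n)\leq M^{N}m^{d}\,T(13R)+m^{N}n^{d}\qquad\text{for }n\geq n_{0}.
\end{equation}
Then $T(n)\leq Nn^{d}e^{N\chi(n)}$.
\end{lemma}

\begin{proof}
Put $t(n)=n^{-d}T(n)$ and $n'=13R\leq14n/m$. Then
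$t(n)\leq M^{N_{1}}t(n')+e^{N_{1}\chi(n)}$ with a constant $N_{1}$.
Since $\ln n'\leq\ln n-\chi(n)/2$, we have
$\chi(n')\leq\chi(n)-(1/4)\ln\ln n$. With $N_{2}=4N_{1}+4$ this gives
$M^{N_{1}}e^{N_{2}\chi(n')}\leq e^{N_{2}\chi(n)}/2$ for large $n$,
and $t(n)\leq Ne^{N_{2}\chi(n)}$ follows by induction.
\end{proof}

A randomized version of the next lemma could be derived from
\cite{CKP}. We give a short direct proof.

\begin{lemma}\label{lem:linear}
For linear problems (one control), halving can be done
deterministically in $Nn^{d}e^{N\chi(n)}$ operations.
\end{lemma}

\begin{proof}
Assume \eqref{eq:norm} and consider only functions that vanish
outside $\Omega$. Write $Sy=Py+s$, where $P$ is linear and
$\|s\|\leq2$. By Lemma \ref{lem:S}(i), $\Omega$ can be split into at
most $Nm^{d}$ sets, each lying in one cell, on each of which $Py$
oscillates by at most $\|y\|/2$ for all $y$. Choose a point in each
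set, and let $\Pi y$ be constant on each set and equal to $y$ at the
chosen points. Then $U=(1-\Pi)P$ has norm at most $1/2$. Put
$\hat U=(1-U)^{-1}$.

For $\eta$ in the range of $\Pi$, the function $y=\hat U(\eta+s)$
satisfies $y-Py-s=\eta-\Pi Py$. Hence $u=\hat U(\eta+s)$ if $\eta$
solves
\begin{equation}\label{eq:coarse}
(1-\Pi P\hat U)\eta=\Pi P\hat Us.
\end{equation}
The same identity with $s=0$ reads
$(1-\Pi P\hat U)\eta=(1-P)\hat U\eta$. Together with Lemma
\ref{lem:S}(iii) for $f=0$, it shows that the matrix of
\eqref{eq:coarse} has an inverse of norm at most $Nm^{2}$.

Replace $\hat U$ by $\sum_{j\leq2M}U^{j}$, with an error of norm at
most $1/n$. If $\eta$ is the indicator of one of our sets, then
$U^{j}\eta$, $j\leq2M$, is supported in $\tO(1)$ cells. Hence both
sides of \eqref{eq:coarse} are assembled by solving $\tO(m^{d})$
linear problems on sets $\hQ$. We solve each with accuracy $1/n$,
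that is, by $NM$ halvings of size $13R$. Gaussian elimination then
gives $\eta$, and $\tO(m^{d})$ more such problems give $u$, both with
error at most $m^{N}/n\leq1/2$. The cost satisfies \eqref{eq:rec},
and Lemma \ref{lem:rec} applies.
\end{proof}

In particular, a linear problem of size at most $n$ whose solution is
bounded by $n$ can be solved with accuracy $1/n$ in $m^{N}n^{d}$
operations. This includes the problems defining $\cR^{\pi}$.

Split every cell into boxes of diameter at most $Rm^{-9/\nu}$, using
at most $m^{N}$ boxes in all. Let $\cX$ be the space of functions
that vanish outside $\Omega$ and are constant on the intersection of
$\Omega$ with each of these boxes. We identify $w\in\cX$ with the
list of its values on the nonempty intersections. This makes $\cX$ a
Euclidean space of dimension at most $m^{N}$.

\begin{lemma}\label{lem:sketch}
There is an integer $k_{0}=\tO(1)$ with the following property. For
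any inner cell $Q$ and policy $\pi$ on $\hQ$ one can compute, in
$m^{N}n^{d}$ operations, linear maps
$\Gamma_{\pi}:\cX\to\bR^{k_{0}}$ and
$\Gamma'_{\pi}:\bR^{k_{0}}\to\bR^{Q^{3}}$ such that
$$
\|\Gamma_{\pi}\|\leq1,\qquad\|\Gamma'_{\pi}\|\leq NM,\qquad
|P^{\pi}_{\hQ}w-\Gamma'_{\pi}\Gamma_{\pi}w|\leq m^{N}n^{-1}\|w\|
\ \text{ in }Q^{3}.
$$
\end{lemma}

\begin{proof}
Put $D_{t}=Q^{4-t/(2M+1)}$. By Lemma \ref{lem:holder}(ii) with
$\theta=2$ and $r=R/(8M+4)$, for $0\leq j\leq2M$ the cube $D_{j+1/2}$
can be split into at most $NM^{d}$ boxes, independent of $\pi$, on
each of which any solution of $L^{\pi}z=0$ in $D_{j}$ oscillates by
at most $\|z\|/2$. Let $\Pi_{j}$ be the corresponding piecewise
constant interpolation, extended by zero. Define
$$
z_{0}=P^{\pi}_{\hQ}w,\qquad
z_{j+1}=P^{\pi}_{D_{j+1}}\big(1_{D_{j+1/2}}z_{j}-\Pi_{j}z_{j}\big).
$$
Then $L^{\pi}z_{j}=0$ in $D_{j}$, $\|z_{j}\|\leq2^{-j}\|w\|$, and
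$z_{j}=P^{\pi}_{D_{j+1}}\Pi_{j}z_{j}+z_{j+1}$ in $D_{j+1}$. So in
$Q^{3}$ the function $z_{0}$ differs from
$\sum_{j\leq2M}P^{\pi}_{D_{j+1}}\Pi_{j}z_{j}$ by at most $\|w\|/n$.
Let $\Gamma_{\pi}w$ be the list of the values of all
$\Pi_{j}z_{j}/2$, and let $\Gamma'_{\pi}$ recover the last sum from
such a list. The matrices of these maps are found with error
$m^{N}/n$ by solving $m^{N}$ linear problems, and the computed
matrices have the required properties.
\end{proof}

\section{States and moves}\label{sec:states}

Theorem \ref{thm:main} will be deduced from the following result,
whose proof ends in Section \ref{sec:main}.

\begin{theorem}\label{thm:halving}
There is a randomized algorithm for halving in problems of size $n$
whose answer is always correct and whose expected number of
operations is at most $Nn^{d}e^{N\chi(n)}$.
\end{theorem}

We argue by induction on $n$ and assume \eqref{eq:norm}. By a {\em
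local problem\/} we mean the computation of $S_{D}y$ with accuracy
$n^{-3}$, where $\|y\|\leq m$ and either $D=\hQ$, or $D=Q^{2}$ with
$Q$ inner. It takes $NM$ halvings of size $13R$. By
\eqref{eq:policy} it also provides a policy $\pi$ with
$\|S_{D}y-S^{\pi}_{D}y\|\leq N/n$. In view of Lemma \ref{lem:rec}, we
may use on average $\tO(m^{d})$ local problems and $m^{N}n^{d}$ other
operations. Thus local problems are scarce, while linear problems are
plentiful.

\begin{remark}
The idea of the construction is this. Suppose that near a cell we
know a policy that loses little. Then Lemma \ref{lem:sketch}
describes $u$ there, up to that loss, by $\tO(1)$ numbers. Local
solutions are convex functions of these numbers. Solving local
problems at the vertices of a small polytope gives upper bounds
inside the polytope, and the policies found there give linear
inequalities for $u$. The score \eqref{eq:score} measures the losses
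and the volumes of the polytopes on a logarithmic scale.
\end{remark}

\subsection*{Smoothing and errors}
First compute $S0$ by solving one local problem per cell. By Lemma
\ref{lem:S}(i), the function $u-S0=Su-S0$ is within $Nm^{-9}$ of
$\cX$. We subtract the computed $S0$ from $u$ and divide by $2$.
After that $u=0$ outside $\Omega$,
\begin{equation}\label{eq:xi}
\|u\|\leq1,\qquad\|u-\xi\|\leq\tau/m\quad\text{for some }
\xi\in\cB:=\{w\in\cX:\|w\|\leq1\},
\end{equation}
and it suffices to find $u$ with accuracy $1/4$. The point $\xi$ is
fixed from now on. The algorithm does not know it.

Every affine map introduced below is computed by solving $m^{N}$
linear problems with accuracy $1/n$. The computed maps are again
affine, and the algorithm works with them. On arguments of norm at
most $2$ they differ from the exact maps by at most $m^{N}/n$. We
call an error {\em negligible\/} if it is $\tO(\tau/m)$, and we use
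the same letters for the exact and the computed maps. A negligible
error is smaller than $\tau$.

\subsection*{References}
For a policy $\pi$ on $D$ put
$$
q^{\pi}(w)=w-S^{\pi}_{D}w+3\tau.
$$
For each inner cell solve the local problem $S_{\hQ}0$, and call the
resulting policy {\em initial}. Since $\|S_{\hQ}0\|\leq2$, this
policy satisfies $q^{\pi}(w)\leq6$ for $w\in\cB$. Let
$\bar r=\tO(1)$ be six times the number of patches in $Q^{1}$.

A {\em reference\/} of an inner cell $Q$ is a triple
$(\pi_{Q},X_{Q},r_{Q})$, where $\pi_{Q}$ is a policy on $\hQ$, the
set $X_{Q}$ contains exactly one point of each patch, and
$r_{Q}\in[\tau,\bar r]$. At the start $\pi_{Q}$ is the initial
policy, $X_{Q}$ is arbitrary, and $r_{Q}=\bar r$. Given references
for all inner cells, define
$$
\zeta_{Q}(w)=(\Gamma_{\pi_{Q}}w,\ w|_{X_{Q}})
\in\bR^{k_{0}}\times\bR^{X_{Q}},\qquad\zeta(w)=(\zeta_{Q}(w))_{Q}.
$$
Note that $\|\zeta(w)\|\leq\|w\|$.

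\subsection*{An auxiliary iteration}
Let $\zeta=(\zeta'_{Q},\zeta''_{Q})_{Q}$ be any collection of vectors
of the same sizes with $\|\zeta\|\leq2$. For inner $Q$ put, on
$Q^{3}$,
$$
H_{Q}(\zeta)=S^{\pi_{Q}}_{\hQ}0+\Gamma'_{\pi_{Q}}\zeta'_{Q},\qquad
W_{Q}(\zeta)=S_{Q^{2}}\big(\max(H_{Q}(\zeta),-1)\big).
$$
Take $\kappa$ from Lemma \ref{lem:res}, and set $\lambda=\kappa/512$,
$J=\lceil M/\lambda\rceil$. Define functions $y_{i}=y_{i}(\zeta)$
vanishing outside $\Omega$ by $y_{0}=-1_{\Omega}$ and
\begin{equation}\label{eq:iter}
y_{i+1}=\begin{cases}
(1-\lambda)Sy_{i}+\lambda\big(W_{Q}(\zeta)+8r_{Q}\big)
&\text{on an inner cell }Q,\\
Sy_{i}&\text{on outer cells}.
\end{cases}
\end{equation}
Finally, put $Z_{Q}(\zeta)=S_{\hQ}y_{J}(\zeta)$. The values of
$W_{Q}$ and $Z_{Q}$ at any point are convex functions of $\zeta$,
because the maps $S_{D}$ are convex and monotone.

For every policy, $S^{\pi}_{\hQ}0\leq S_{\hQ}0\leq2$. Hence
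$H_{Q}\leq NM$ and $|W_{Q}|\leq NM$. Since $Su=u$, induction gives
\begin{equation}\label{eq:bound}
\|y_{i}-u\|\leq NM+8\bar r=\tO(1),
\end{equation}
whatever the references are. By Lemma \ref{lem:S}(ii), the map in
\eqref{eq:iter} is a contraction with factor $1-\lambda$, so that
\begin{equation}\label{eq:fixed}
\|y_{J+1}-y_{J}\|\leq e^{-M}\|y_{1}-y_{0}\|\leq\tau.
\end{equation}

Call two inner cells $Q,Q'$ {\em neighbors\/} if $Q'\subset Q^{7J}$.
On $Q^{2}$ the functions $W_{Q}$ and $Z_{Q}$ depend only on the
references and on the components of $\zeta$ that belong to neighbors
of $Q$, and computing them takes $\tO(1)$ local problems. We denote
the list of these components by $\zeta^{Q}\in\bR^{k}$. Here
$k=k_{Q}\leq\bar k=\tO(1)$, and we regard $W_{Q},Z_{Q}$ as functions
of a vector in $\bR^{k}$. For $V\in\bR^{k}$ and $x\in X_{Q}$ we write
$V[x]$ for the coordinate of $V$ for which $\zeta^{Q}(w)[x]=w(x)$.

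\subsection*{Probes}
To {\em probe\/} an inner cell $Q$ at $V\in\bR^{k}$, $\|V\|\leq2$,
means the following. We compute $W_{Q}(V)$ and $Z_{Q}(V)$ and record
the policy provided by each local problem involved. We also record,
at each point, which term is larger in $\max(H_{Q'}(V),-1)$. Then we
{\em freeze\/} the above formulas: each $S_{D}$ is replaced by the
corresponding $S^{\pi}_{D}$, and each maximum by the recorded term.
The frozen formulas define affine functions of $\zeta\in\bR^{k}$,
which we write as $W^{V}(\zeta)$ and $Y^{V}(\zeta)+B^{V}$. Here
$Y^{V}$ is what one gets after deleting all terms $8r_{Q'}$ from
\eqref{eq:iter}, and $B^{V}\geq0$ is independent of $\zeta$. Up to
negligible errors, in $Q^{1}$,
\begin{equation}\label{eq:frozen}
Y^{V}(\zeta)\leq Z_{Q}(\zeta),\qquad
Y^{V}(V)+B^{V}=Z_{Q}(V),\qquad W^{V}(V)=W_{Q}(V).
\end{equation}
The inequality holds because $S^{\pi}_{D}\leq S_{D}$. In the
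equalities the errors of the $J+2$ stages just add up, since all maps
involved are nonexpansive.

The {\em local tests\/} of $Q$ are the following affine functions of
$\zeta=(\zeta_{1},\dots,\zeta_{k})\in\bR^{k}$:
\begin{gather}
2\pm\zeta_{i},\qquad i=1,\dots,k,\label{eq:T3}\\
\zeta[x]-W^{V}(\zeta)(x)+3\tau,\qquad
g^{V}_{x}(\zeta):=\zeta[x]-Y^{V}(\zeta)(x)+3\tau,\label{eq:T4}
\end{gather}
where $x\in X_{Q}$, and $V$ is a point at which $Q$ has been probed
with the present references of its neighbors. A local test $g$ is
also regarded as the function $g(\zeta^{Q}(w))$ of $w\in\cX$.

\subsection*{Frames and states}
A {\em frame\/} of $Q$ consists of local tests $g_{1},\dots,g_{k}$
with linearly independent gradients and of numbers
$t_{1},\dots,t_{k}\geq\tau$. Its {\em vertices\/} are the $2k$ points
of $\bR^{k}$ at which one of the ratios $g_{i}/t_{i}$ equals
$1\pm1/8$ and all the others equal $1$. The {\em standard\/} frame
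has $g_{i}=2+\zeta_{i}$ and $t_{i}=1$. At the start all frames are
standard. Whenever a frame is installed, its cell is probed at all
its vertices $V$ with $\|V\|\leq2$.

A {\em state\/} consists of a reference and a frame for each inner
cell, together with the results of these probes. The policies {\em in
use\/} are the initial ones, the $\pi_{Q}$, and those recorded at the
vertices of the present frames. The {\em tests\/} of the state are:

(a) the functions \eqref{eq:T3}, the functions \eqref{eq:T4} for the
probed vertices of the present frames, and the members $g_{i}$ of
these frames;

(b) $q^{\pi}(w)(x)$, $x\in D$, for every policy $\pi$ in use on a set
$D$;

(c) $\big(q^{\pi}(w)-\cR^{\pi}q^{\pi}(w)\big)(x)+3\tau$, $x\in Q^{1}$,
for every inner cell $Q$ and every policy $\pi$ in use on $\hQ$.

There are at most $m^{N}n^{d}$ tests. With $\Gamma_{\pi}$ and
$\Gamma'_{\pi}$ for the policies in (c), they can be tabulated in
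$m^{N}n^{d}$ operations. Put
$$
\rho_{Q}(w)=\sum_{x\in X_{Q}}q^{\pi_{Q}}(w)(x),\qquad
\Psi'_{Q}(w)=\frac{\rho_{Q}(w)}{r_{Q}}+\ln r_{Q},
$$
$$
\Psi''_{Q}(w)=\sum_{i=1}^{k}
\Big(\frac{g_{i}(\zeta^{Q}(w))}{t_{i}}+\ln t_{i}\Big)
-\ln|\det(\nabla g_{1},\dots,\nabla g_{k})|,
$$
where the gradients are taken in $\bR^{k}$. The {\em score\/} of the
state is
\begin{equation}\label{eq:score}
\Psi=\sum_{Q\text{ inner}}(\Theta\Psi'_{Q}+\Psi''_{Q}),\qquad
\Theta=1+(14J+1)^{d}\,\bar k\,(3+8\ln m)=\tO(1).
\end{equation}
It is an {\em affine\/} function of $w$, and it is determined by the
references and frames alone.

\begin{lemma}\label{lem:tests}
Suppose that every $\pi_{Q}$ is initial or was recorded in some
probe. Then

(i) every test is at least $2\tau$ at $\xi$;

(ii) the gradients in $\cX$ of the tests and of $\Psi$ have length at
most $m^{N}$;

(iii) if all tests are nonnegative at $w$, then
$\Psi'_{Q}(w)\geq\ln\tau$ and $\Psi''_{Q}(w)\geq-8k\ln m$. For the
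standard frame, $\Psi''_{Q}\leq3k$ on $\cB$.
\end{lemma}

\begin{proof}
(i) For any policy, $u-S^{\pi}_{D}u\geq0$ and
$L^{\pi}(u-S^{\pi}_{D}u)\leq F[u]=0$ in $D$. By Lemma \ref{lem:res},
the exact expressions in (b) and (c) are at least $3\tau$ at $w=u$,
and we use \eqref{eq:xi}. For \eqref{eq:T3} the assertion is obvious.
Next, up to negligible errors,
$H_{Q'}(\zeta(\xi))=S^{\pi_{Q'}}_{\hQ'}u\leq u$. Also $-1\leq u$,
$y_{0}\leq u$, and $S^{\pi}_{D}u\leq u$ for all $\pi$. Going through
the frozen formulas, we find that $W^{V}$ and $Y^{V}$ at
$\zeta^{Q}(\xi)$ exceed $u$ at most negligibly. This proves (i) for
\eqref{eq:T4}.

(ii), (iii) By \eqref{eq:bound} and the estimate preceding it, the
data of all local problems are $\tO(1)$, with a bound independent of
the state. Hence $S^{\pi}_{D}0=\tO(1)$ for every initial or recorded
policy, and all linear problems that we solve have solutions of size
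$\tO(1)$. The gradients in $\bR^{k}$ of local tests have length
$\tO(1)\leq m$, because $\|\Gamma'_{\pi}\|\leq NM$ and the other maps
in the frozen formulas are nonexpansive. Now both assertions follow
from $r_{Q},t_{i}\geq\tau=m^{-7}$ and Hadamard's inequality.
\end{proof}

\subsection*{Moves}
Call $w\in\cB$ {\em feasible\/} if all tests are at least $\tau$ at
$w$. At a feasible $w$ we consider two ways of changing the state.

{\em Reference move at $Q$.} Let
$$
\rho^{*}_{Q}(w)=\min_{\pi}\sum_{E}\min_{E}q^{\pi}(w),
$$
where $\pi$ runs through the policies in use on $\hQ$ and $E$ through
the patches. Take the minimizing policy and points as the new
$\pi_{Q}$ and $X_{Q}$, and put $r_{Q}=\rho^{*}_{Q}(w)$. This number
lies in $[\tau,\bar r]$, since $w$ is feasible and the initial policy
is in use. Install standard frames at all neighbors of $Q$, including
$Q$ itself. The move is {\em allowed\/} if it lowers $\Psi'_{Q}(w)$
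by at least $1$.

{\em Frame move at $Q$.} Replace at most one $g_{j}$ by a local test
of $Q$ listed in (a), keeping the gradients independent. Then put
$t_{i}=g_{i}(\zeta^{Q}(w))$ for all $i$ and install the resulting
frame. The move is {\em allowed\/} if it lowers $\Psi''_{Q}(w)$ by at
least
$$
\gamma:=(16\bar k)^{-2}.
$$

The state is changed only by such moves, so Lemma \ref{lem:tests}
always applies. A cell has at most $(14J+1)^{d}$ neighbors. By Lemma
\ref{lem:tests}(iii) and the choice of $\Theta$,
\begin{equation}\label{eq:gain}
\text{a move allowed at $w$ lowers $\Psi(w)$ by at least $\gamma$.}
\end{equation}
Deciding whether $w$ is feasible, finding an allowed move, and
computing the score that it would produce take $m^{N}n^{d}$
operations and no local problems. Executing a move takes $\tO(1)$
local problems and $m^{N}n^{d}$ other operations.

\section{On stable points}\label{sec:stable}

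Call $w\in\cB$ {\em stable\/} if it is feasible and no move is
allowed at $w$.

\begin{lemma}\label{lem:frame}
Let $w$ be stable, let $Q$ be inner, and put $\zeta=\zeta^{Q}(w)$.
Then $\zeta$ lies in the convex hull of the vertices of the frame of
$Q$, and all these vertices have been probed. For each vertex $V$ and
each local test $g$ of $Q$ listed in (a),
\begin{equation}\label{eq:half}
g(V)\geq g(\zeta)/2.
\end{equation}
\end{lemma}

\begin{proof}
Put $s_{i}=g_{i}(\zeta)/t_{i}>0$. The frame move without replacement
lowers $\Psi''_{Q}(w)$ by $\sum_{i}(s_{i}-1-\ln s_{i})$, so this sum
of nonnegative terms is less than $\gamma$. The function $s-1-\ln s$
is convex and is at least $(s-1)^{2}/4$ for $|s-1|\leq1/8$. Hence
$|s_{i}-1|\leq2\gamma^{1/2}$ and $\sum_{i}|s_{i}-1|\leq1/8$. This is
the assertion about the convex hull.

Write $\nabla g=\sum_{i}c_{i}\nabla g_{i}/t_{i}$. If $c_{j}\neq0$, we
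may replace $g_{j}$ by $g$, which multiplies the determinant by
$c_{j}/t_{j}$. This move lowers $\Psi''_{Q}(w)$ by
$$
\sum_{i}(s_{i}-1-\ln s_{i})+\ln\frac{s_{j}|c_{j}|}{g(\zeta)}.
$$
It is not allowed, so
$|c_{j}|\leq e^{\gamma}g(\zeta)/s_{j}\leq2g(\zeta)$. Consequently
$$
|g(V)-g(\zeta)|\leq2g(\zeta)\sum_{i}|g_{i}(V)/t_{i}-s_{i}|
\leq g(\zeta)/2,
$$
which proves \eqref{eq:half}. Applying it to \eqref{eq:T3}, we get
$\|V\|\leq2$, so that $V$ has been probed.
\end{proof}

\begin{lemma}\label{lem:ref}
Let $w$ be stable. Then $S^{\pi}_{D}w\leq w+N\tau$ for all policies
in use. For each inner cell we have $\rho_{Q}(w)\leq4r_{Q}$, and
every policy in use on $\hQ$ satisfies
\begin{equation}\label{eq:loss}
S^{\pi}_{\hQ}w\leq w-\kappa r_{Q}/8+N\tau\quad\text{in }Q^{1}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the tests (b). Put
$t=\rho_{Q}(w)/r_{Q}>0$. As the reference move is not allowed,
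$t+\ln r_{Q}-\ln\rho^{*}_{Q}(w)<2$. Hence
$\rho^{*}_{Q}(w)\geq e^{-2}r_{Q}\geq r_{Q}/8$. Since
$\rho^{*}_{Q}\leq\rho_{Q}$, we also have $t-\ln t<2$, so $t\leq4$.
Finally, by the tests (b), (c) and Lemma \ref{lem:res},
$$
q^{\pi}(w)\geq\cR^{\pi}q^{\pi}(w)-N\tau
\geq\kappa\rho^{*}_{Q}(w)-N\tau\quad\text{in }Q^{1},
$$
and \eqref{eq:loss} follows.
\end{proof}

For a stable $w$, an inner cell $Q$, and $x\in X_{Q}$ put
$$
\vartheta_{Q,x}=\min_{V}g^{V}_{x}(\zeta^{Q}(w))\geq\tau,
$$
where $V$ runs through the vertices of the frame of $Q$. These
numbers can be computed without solving any new local problem.

\begin{theorem}\label{thm:stable}
Let $w$ be stable.

(i) If $\vartheta_{Q,x}\geq m^{3}\tau$, then $\xi(x)\leq w(x)-\tau$.

(ii) If $\vartheta_{Q,x}<m^{3}\tau$ for all $Q$ and $x$, then
$\|y_{J}(\zeta(w))-u\|\leq1/m$.
\end{theorem}

\begin{proof}
Unless another argument is shown, $H_{Q}$, $W_{Q}$, $Z_{Q}$, $y_{i}$,
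$Y^{V}$, and $g^{V}_{x}$ are evaluated at $\zeta(w)$.

{\em Step 1}. Fix an inner cell $Q$ and a vertex $V$ of its frame.
Consider the formulas frozen at $V$, but with $32r_{Q'}$ in place of
$8r_{Q'}$. Their result is $Y^{V}+4B^{V}$. Denote the intermediate
functions by $\bar W_{Q'}$ and $\bar y_{i}$. By Lemmas
\ref{lem:sketch} and \ref{lem:ref}, $H_{Q'}\leq w+N\tau$. Also
$-1\leq w$, and so $\bar W_{Q'}\leq w+N\tau$.

We have $\bar y_{0}\leq w$. Suppose that $\bar y_{i}\leq
w+\varepsilon$ with $\varepsilon\geq0$. Then on outer cells
$\bar y_{i+1}\leq w+\varepsilon+N\tau$ by Lemma \ref{lem:ref}. On an
inner cell $Q'$, \eqref{eq:loss} gives
$$
\bar y_{i+1}\leq w+\varepsilon+N\tau
+\big(32\lambda-(1-\lambda)\kappa/8\big)r_{Q'}
\leq w+\varepsilon+N\tau.
$$
Hence $\bar y_{J}\leq w+NJ\tau$. Using \eqref{eq:loss} once more, in
the last stage, we get
$Y^{V}+4B^{V}\leq w-\kappa r_{Q}/8+\tO(\tau)$ in $Q^{1}$. Thus for
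$x\in X_{Q}$
\begin{equation}\label{eq:slack}
g^{V}_{x}\geq4B^{V}(x)+\kappa r_{Q}/8-\tO(\tau).
\end{equation}

{\em Step 2}. By \eqref{eq:frozen}, \eqref{eq:half}, and
\eqref{eq:slack}, for each vertex $V$ and $x\in X_{Q}$,
\begin{align*}
V[x]-Z_{Q}(V)(x)&\geq g^{V}_{x}(V)-B^{V}(x)-N\tau\\
&\geq g^{V}_{x}/2-g^{V}_{x}/4-\tO(\tau)
\geq\vartheta_{Q,x}/4-\tO(\tau).
\end{align*}
The left side is a concave function of $V$, and $\zeta^{Q}(w)$ lies
in the convex hull of the vertices. This proves the first inequality
in
\begin{equation}\label{eq:Z}
\vartheta_{Q,x}/4-\tO(\tau)\leq w(x)-Z_{Q}(x)
\leq\vartheta_{Q,x},\qquad x\in X_{Q}.
\end{equation}
The second one follows from the inequality in \eqref{eq:frozen}. The
same argument with the first test in \eqref{eq:T4} proves the first
inequality in
\begin{equation}\label{eq:W}
-N\tau\leq w(x)-W_{Q}(x)\leq4r_{Q},\qquad x\in X_{Q}.
\end{equation}
For the second one observe that, up to negligible errors,
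$W_{Q}\geq S^{\pi_{Q}}_{Q^{2}}H_{Q}=S^{\pi_{Q}}_{\hQ}w$ in $Q^{2}$,
and that $q^{\pi_{Q}}(w)(x)\leq\rho_{Q}(w)\leq4r_{Q}$.

{\em Step 3}. Both $Z_{Q}$ and $W_{Q}$ solve $F[z]=0$ in $Q^{2}$. By
\eqref{eq:diff} their difference satisfies a homogeneous linear
equation there. It is $\tO(1)$, and by \eqref{eq:Z} and \eqref{eq:W}
it is at most $4r_{Q}+\tO(\tau)$ on $X_{Q}$. Lemma \ref{lem:nodes}
yields
$$
Sy_{J}=Z_{Q}\leq W_{Q}+8r_{Q}+\tO(\tau)\quad\text{in }Q.
$$
This holds for all inner cells. By \eqref{eq:iter} and
\eqref{eq:fixed}, we conclude that $Sy_{J}-y_{J}\leq\tO(\tau)$
everywhere. Lemma \ref{lem:S}(iii) now gives
\begin{equation}\label{eq:upper}
u\leq y_{J}+\tO(m^{2}\tau).
\end{equation}
Applying $S_{\hQ}$, we get $u\leq Z_{Q}+\tO(m^{2}\tau)$. By
\eqref{eq:xi} and \eqref{eq:Z},
$$
\xi(x)\leq w(x)-\vartheta_{Q,x}/4+\tO(m^{2}\tau),\qquad x\in X_{Q},
$$
which implies (i).

{\em Step 4}. In case (ii), \eqref{eq:slack} shows that
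$r_{Q}=\tO(m^{3}\tau)$ for all inner cells. By \eqref{eq:Z} and
\eqref{eq:W}, $W_{Q}-Z_{Q}\leq\tO(m^{3}\tau)$ on $X_{Q}$, and by
Lemma \ref{lem:nodes} the same is true in $Q$. Therefore
$y_{J}-Sy_{J}\leq\tO(m^{3}\tau)$ by \eqref{eq:iter} and
\eqref{eq:fixed}. Lemma \ref{lem:S}(iii) gives
$y_{J}-u\leq\tO(m^{5}\tau)\leq1/m$. Together with \eqref{eq:upper},
this proves (ii).
\end{proof}

\section{Proof of Theorem \protect\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:halving}]
The smoothing and the construction of the starting state take
$\tO(m^{d})$ local problems. After that the algorithm works in {\em
rounds}. A move allowed at $w$ lowers the score at $w$, but it may
raise it at $\xi$. The purpose of a round is to find a list of moves
that lower $\Psi(\xi)$ on average.

During a round the state, with score $\Psi$, is kept fixed. Put
$w_{1}=0$. For $s=1,\dots,I$ we examine $w_{s}\in\cB$ and define a
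move number $s$, which is not executed yet, and a vector
$\eta_{s}\in\cX$. We denote by $\Psi_{s}$ the score that this move
would produce. There are four cases.

1. Some test $g$ has $g(w_{s})<\tau$. The move is to do nothing, and
$\eta_{s}=\tau^{-1}\nabla g$.

2. The point $w_{s}$ is feasible, and some move is allowed at it. We
take this move, and $\eta_{s}=\nabla(\Psi_{s}-\Psi)$.

3. The point $w_{s}$ is stable, and $\vartheta_{Q,x}\geq m^{3}\tau$
for some $Q,x$. The move is to do nothing, and $\eta_{s}$ is the
gradient of the function $w\mapsto-\tau^{-1}w(x)$.

4. The point $w_{s}$ is stable, and all $\vartheta_{Q,x}<m^{3}\tau$.
Then we compute $y_{J}(\zeta(w_{s}))$ by solving $\tO(m^{d})$ local
problems, return it, and stop. The answer is correct by Theorem
\ref{thm:stable}(ii).

In each of the cases 1--3,
\begin{equation}\label{eq:key}
\Psi_{s}(\xi)-\Psi(\xi)+\gamma\leq\langle\eta_{s},\xi-w_{s}\rangle.
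\end{equation}
Indeed, in cases 1 and 3 the left side is $\gamma$, and the right
side is at least $1$ by Lemma \ref{lem:tests}(i) and Theorem
\ref{thm:stable}(i), respectively. In case 2 we use \eqref{eq:gain}
and the fact that $\Psi_{s}-\Psi$ is affine.

By Lemma \ref{lem:tests}(ii), $|\eta_{s}|\leq m_{1}$ for some
$m_{1}=m^{N}$. Put $\mu=\gamma/(2m_{1}^{2})$, and let $I\leq m^{N}$
be the least power of $2$ not smaller than
$4m_{1}^{2}\gamma^{-2}\dim\cX$. We obtain $w_{s+1}$ from
$w_{s}+\mu\eta_{s}$ by truncating each coordinate to $[-1,1]$. Since
$\xi\in\cB$,
$$
|w_{s+1}-\xi|^{2}\leq|w_{s}-\xi|^{2}
-2\mu\langle\eta_{s},\xi-w_{s}\rangle+\mu^{2}m_{1}^{2}.
$$
Suppose that case 4 does not occur for $s\leq I$. Summing over $s$
and using \eqref{eq:key}, we get
\begin{equation}\label{eq:drift}
\frac{1}{I}\sum_{s=1}^{I}\Psi_{s}(\xi)-\Psi(\xi)
\leq-\gamma+\frac{\dim\cX}{2\mu I}+\frac{\mu m_{1}^{2}}{2}
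\leq-\frac{\gamma}{2}.
\end{equation}
We then draw $s$ uniformly from $\{1,\dots,I\}$ and execute move
number $s$. This completes the round.

Let $\omega$ be the number of completed rounds, and let $\psi_{j}$ be
the value of $\Psi(\xi)$ after $\min(j,\omega)$ of them. Whether a
round is completed is known before its random number is drawn, and
the probes that follow do not affect the score. Hence
\eqref{eq:drift} gives
$$
\bE\psi_{j+1}\leq\bE\psi_{j}-(\gamma/2)P(\omega>j).
$$
By Lemma \ref{lem:tests} and the choice of the starting state,
$\psi_{0}\leq M^{N}m^{d}$ and $\psi_{j}\geq-M^{N}m^{d}$ for all $j$.
Since $1/\gamma=\tO(1)$, it follows that $\bE\omega=\tO(m^{d})$.

A completed round takes $\tO(1)$ local problems and $m^{N}n^{d}$
other operations. Let $T(n)$ be the supremum of the expected cost of
halving over all problems of size $n$. Given the past, each recursive
call has expected cost at most $T(13R)$. Therefore $T$ satisfies
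\eqref{eq:rec}, and Lemma \ref{lem:rec} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h\leq1/K$. Multiply \eqref{eq:scheme} by $h^{2}$ and put
$\Omega=h^{-1}G_{h}$, $n=\lceil K/h\rceil+2$. The resulting operators
have
$$
p_{l}=2a^{\alpha}_{l}+hb^{\alpha}_{l}\in[a^{\alpha}_{l},3K],\qquad
|p_{l}-p_{-l}|\leq2Kh,\qquad0\leq c=h^{2}c^{\alpha}\leq Kh^{2}.
$$
A grid point outside $G_{h}$ is within $\sigma h$ of $G^{c}$. By
Assumption \ref{as:domain}, $|C_{r}(x)\setminus\Omega|\geq
|C_{r}(x)|/N$ for $x\in\bZ^{d}\setminus\Omega$ and $r\geq N$. For
smaller $r$ the point $x$ itself suffices. So, after changing
$\delta$ and $K$, we have a problem of size $n$.

By \eqref{eq:max} and \eqref{eq:diff}, $|v_{h}|\leq N$. Starting from
$\varphi$, we perform $N\ln(n/\varepsilon)$ halvings and obtain
$\bar v$ with $|\bar v-v_{h}|\leq\varepsilon/(Nn^{2})$, where $N$ is
the constant in \eqref{eq:policy}. A maximizing policy for $\bar v$
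has the required property by \eqref{eq:policy}. Since
$\ln(n/\varepsilon)\leq N\ln n\,\ln(1/\varepsilon)$, the bound
\eqref{eq:cost} follows from Theorem \ref{thm:halving}.
\end{proof}

\section{Proof of Theorem \protect\ref{thm:pde}}\label{sec:pde}

(i) We use the following theorem of Safonov \cite{Sa}. There is
$\beta_{0}\in(0,1)$, depending only on $d$ and the constants of
ellipticity, such that for $\beta<\beta_{0}$ and data as in Theorem
\ref{thm:pde} problem \eqref{eq:pde} has a unique solution
$v\in C^{2+\beta}(\bar G)$, and its norm is bounded by a constant $N$
independent of the data. In this section $N$ may also depend on
$\beta$ and $G$.

In $G_{h}$ we have $|\Delta_{h,l}v-D^{2}_{l}v|\leq Nh^{\beta}$ and
$|\delta_{h,l}v-D_{l}v|\leq Nh$. The points of
$(G_{h}+h\Lambda)\setminus G_{h}$ lie in $G$ within $\sigma h$ of
$\partial G$, so $|v-\varphi|\leq Nh$ there. By \eqref{eq:max} and
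\eqref{eq:diff}, $|v-v_{h}|\leq Nh^{\beta}$ in $G_{h}$. Apply Theorem
\ref{thm:main} with accuracy $\varepsilon/2$, put $\bar v=\varphi$ at
grid points outside $G_{h}$, and assign to each point of $G$ the
value of $\bar v$ at a nearest grid point. The error is at most
$\varepsilon/2+Nh^{\beta}$. Choosing $h^{\beta}=\varepsilon/(2N)$, we
obtain (i) from \eqref{eq:cost}.

(ii) The argument is the usual one with hidden bumps. Consider the
equation $2\delta\Delta v+f=0$ with $\varphi=0$. Fix a closed cube
$C\subset G$ and split it into $j^{d}$ equal cubes. Suppose that, for
$f=0$, the algorithm with positive probability calls the routine
fewer than $j^{d}/2$ times. Then there is a fixed family of at least
$j^{d}/2$ small cubes in whose interiors, with positive probability,
it makes no call.

Let $f$ be the sum of translates of one smooth nonnegative bump,
supported inside these cubes and scaled to height $j^{-\beta}/N$, so
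that $\|f\|_{C^{\beta}}\leq K$. With positive probability the
algorithm returns the same answer for this $f$ as for $f=0$. The
Green function of $G$ is bounded away from zero on $C\times C$, so
the two solutions differ by at least $j^{-\beta}/N$ at the center of
$C$. Hence $j^{-\beta}\leq2N\varepsilon$. Take the largest $j$ for
which this inequality fails. Then, for $f=0$, the algorithm almost
surely makes at least $j^{d}/2\geq\varepsilon^{-d/\beta}/N$ calls.
\qed

\end{document}
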